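\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sltz}{\mathrm{SL}_2(\Z)}
\newcommand{\VN}{V\~u~Ng\d{o}c}

\title{\bf Minimal models of compact semitoric manifolds\\ through isotropy weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane, Palmer and Pelayo proved that the minimal compact semitoric manifolds with focus-focus points fall into seven families. They describe each family by a sequence of lattice vectors, the helix, and their proof studies words in the universal cover of $\mathrm{SL}_2(\R)$. We give a short elementary proof. It works with the second coordinates of the vectors, which are weights of the circle action, and reads off the classification at a weight of largest absolute value. The only tools are a telescoping sum and the Euclidean algorithm. The same sum gives their bound on the number of focus-focus points when the circle action has isolated extrema.
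\end{abstract}

\section{Introduction}

By work of Atiyah~\cite{At}, Guillemin--Sternberg~\cite{GS} and Delzant~\cite{De}, a compact symplectic toric manifold is encoded by a convex polytope. In dimension four an equivariant blowup cuts a corner off the polygon, and so inserts between two adjacent normal vectors their sum. The manifolds which are not blowups are called \emph{minimal}. They are $\mathbb{CP}^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$, and the Hirzebruch surfaces with parameter at least two~\cite[Section 2.5]{Fu}.

In a semitoric manifold only one of the two commuting flows has to be periodic, and focus-focus singularities may occur. \VN~\cite{VN} attached polygons to these manifolds, and Pelayo and \VN~\cite{PV1,PV2} classified them. Kane, Palmer and Pelayo~\cite{KPP} arranged the normal vectors into a sequence which is periodic up to monodromy, the \emph{semitoric helix}, and used it to find the minimal models.

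\medskip\noindent
{\bf Main Theorem} (Kane--Palmer--Pelayo){\bf .} \emph{The minimal compact semitoric manifolds with at least one focus-focus point form seven nonempty and pairwise inequivalent families, whose helices are listed in Theorem~\ref{thm_main}.}
\medskip

The proof in~\cite{KPP} builds on~\cite{KPP2}. It turns a helix into a word in the generators of $\sltz$, lifts the word to the universal cover of $\mathrm{SL}_2(\R)$, and compares its winding number with that of a standard form in $\mathrm{PSL}_2(\Z)$. We know of no other proof in the literature. The later classification of strictly minimal systems by Le Floch and Palmer~\cite{LP2} takes the theorem as its starting point.

The idea of the present proof is as follows. The vectors $v_i=(x_i,y_i)$ of a helix satisfy $v_{i-1}+v_{i+1}=a_iv_i$, and minimality means that no $a_i$ equals $1$. The vectors are not periodic, but their \emph{heights} $y_i$ are, so one height is largest in absolute value. Unless all heights lie in $\{0,\pm1\}$, the corresponding $a_i$ must be $0$ or $-1$. If no height vanishes, the number of focus-focus points is $-\sum 1/(y_iy_{i+1})$, and the fact that this is at least $1$ leaves room for only three vectors. If a height vanishes, the heights move monotonically towards that zero from both neighbors of the largest one, and the Euclidean algorithm determines them.

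Several ingredients come from earlier work. Following isotropy weights along a chain of invariant spheres, and blowing down until they are monotone, is Karshon's method for Hamiltonian circle actions~\cite[Section 6]{Ka}. The sum above is a combinatorial form of the Duistermaat--Heckman jump formula of \VN~\cite{VN}. The version of the Euclidean algorithm we use is that of Hirzebruch and Jung~\cite[Section 2.6]{Fu}. The division of helices according to whether they contain a horizontal vector appears in~\cite{KPP,LP2}, in applications of the classification. Our contribution is the observation that these elementary facts already prove the classification. No result of~\cite{KPP,KPP2} or~\cite{Ka} is assumed, nor is the classification of minimal toric fans.

\subsubsection*{Structure of the article}
Section~\ref{sec_results} states the results, and Section~\ref{sec_background} recalls the geometric facts that we quote. Section~\ref{sec_heights} contains three lemmas on heights. Section~\ref{sec_geometry} relates manifolds to helices. The classification is proved in Section~\ref{sec_minimal}; its combinatorial part depends only on Section~\ref{sec_heights}. Section~\ref{sec_words} recovers the description of the seventh family by words, Section~\ref{sec_examples} gives examples, and Section~\ref{sec_Jmax} proves Theorem~\ref{thm_Jmax}.

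\section{Main results}\label{sec_results}

\begin{definition}
A \emph{compact semitoric manifold} $(M,\omega,F)$ is a compact connected symplectic $4$-manifold with a map $F=(J,H)\colon M\to\R^2$ whose components Poisson commute and are independent almost everywhere, such that $J$ generates an effective circle action of period $2\pi$ and the singularities of $F$ are non-degenerate without hyperbolic blocks. As in~\cite{KPP}, we assume that a level set of $J$ contains at most one focus-focus point.
\end{definition}

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We write column vectors as pairs, so that $T(x,y)=(x+y,y)$, and we write $[u,v]$ for the matrix with columns $u,v$. The \emph{height} $y(v)$ of a vector is its second coordinate.

\begin{definition}[\cite{KPP}]
A \emph{helix} of length $d\geq1$ and complexity $c\geq1$ is a sequence $v_i=(x_i,y_i)\in\Z^2$, $i\in\Z$, considered up to shifting the index and applying a power of $T$, such that
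\begin{enumerate}
\item[(H1)] $\det(v_i,v_{i+1})=1$ for all $i$;
\item[(H2)] $v_{i+d}=T^cv_i$ for all $i$;
\item[(H3)] $v_0,\dots,v_{d-1}$ are in counterclockwise order, that is, the steps from $v_0$ to $v_{d-1}$ turn through a total angle less than $2\pi$.
\end{enumerate}
\end{definition}

By (H1) the vector $v_i$ is primitive and $\det(v_i,v_{i-1}+v_{i+1})=0$. Hence there are integers $a_i$ with
\[
 v_{i-1}+v_{i+1}=a_iv_i .
\]
Both $a_i$ and $y_i$ have period $d$. The helix is \emph{minimal} if no $a_i$ equals $1$. Negating all the vectors of a helix $\HH$ gives a helix $-\HH$ with the same $a_i$.

The seventh family is built by the following form of the Euclidean algorithm.

\begin{definition}\label{def_descent}
Let $(u,v)$ be a basis of $\Z^2$ with $y(v)\neq0$. There is a unique integer $a$ such that $w=av-u$ satisfies $0\leq y(w)/y(v)<1$. Replace $(u,v)$ by $(v,w)$, which has the same determinant, and repeat until a vector of height zero appears. The resulting list $v,w,\dots$ is the \emph{descent} of $(u,v)$.

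Let $c\geq1$ and $A=[v_0,v_1]\in\sltz$ with $0<|y_0|<|y_1|$. Let $v_0,v_{-1},\dots,v_{-\ell}$ be the descent of $(v_1,v_0)$, and let $v_2,v_3,\dots,v_m$ be the descent of $(v_1,-v_0)$. We denote by $\HH(c,A)$ the sequence obtained by extending $v_{-\ell},\dots,v_{m-1}$ through (H2), with $d=\ell+m$.
\end{definition}

A compact semitoric manifold with $c\geq1$ focus-focus points and $d$ elliptic-elliptic points has a helix of complexity $c$ and length $d$; the construction is given in Section~\ref{sec_geometry}. The precise form of the Main Theorem is the following.

\begin{theorem}\label{thm_main}
Let $(M,\omega,F)$ be a compact semitoric manifold with $c\geq1$ focus-focus points and helix $\HH$. Then $(M,\omega,F)$ is minimal if and only if $\HH$ or $-\HH$ appears in this table.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l|l}
type & $d$ & $v_0,\dots,v_{d-1}$ & $a_0,\dots,a_{d-1}$ & conditions\\ \hline
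(1) & $2$ & $(0,1),(-1,-2)$ & $-4,-1$ & $c=1$\\
(2) & $2$ & $(0,1),(-1,-1)$ & $-2,-2$ & $c=2$\\
(3) & $3$ & $(0,1),(-1,k),(0,-1)$ & $k-1,0,-k-1$ & $c=1$;\ $k\neq0,\pm2$\\
(4) & $3$ & $(1,0),(0,1),(-1,-1)$ & $c-1,-1,-1$ & $c\neq2$\\
(5) & $4$ & $(1,0),(0,1),(-1,k),(0,-1)$ & $c,k,0,-k$ & $c\neq1$;\ $k\neq0,\pm1$\\
(6) & $4$ & $(1,0),(0,1),(-1,0),(k,-1)$ & $k+c,0,-k,0$ & $k\neq-1,1-c$\\
(7) & $\geq6$ & $\HH(c,[v_0,v_1])$ & see~\eqref{eqn_word} & $2\leq|y_0|<|y_1|$
\end{tabular}
\end{center}
Moreover:
\begin{enumerate}
\item[\rm(a)] Every helix in the table, and its negative, is the helix of a minimal manifold.
\item[\rm(b)] Manifolds of different types are not isomorphic, and within each of the rows {\rm(1)--(6)} different parameters give different helices.
\item[\rm(c)] The minimal helices of length $d\geq5$ all have $d\geq6$. Through row {\rm(7)} they correspond bijectively to the integer triples $(c,y_0,y_1)$ with $c\geq1$, $\gcd(y_0,y_1)=1$ and $2\leq|y_0|<|y_1|$.
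\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm_main} and Proposition~\ref{prop_words} together give Theorems 2.4 and 4.15 of~\cite{KPP} (we use the numbering of the October 2016 arXiv text). The statements differ in three small ways. First, the sign is left implicit there. It is needed, because the negative of (1) has heights $-1,2$ and is not in the table. Second, we omit $k=0$ from row (3), since that helix is the negative of (4) with $c=1$. Third, for $d\geq5$ the condition $d>5$ is necessary for minimality but not sufficient, as blowing up shows.
\end{remark}

We also obtain the main application in~\cite{KPP}, without using the classification.

\begin{theorem}[{\cite[Theorem 2.5]{KPP}}]\label{thm_Jmax}
Suppose that $(M,\omega,(J,H))$ is a compact semitoric manifold with $c\geq2$ focus-focus points, and that each extreme value of $J$ is attained at only one point. Then $c=2$ and the manifold is minimal of type {\rm(2)}.
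\end{theorem}

\section{Background: Polygons and blowups}\label{sec_background}

We quote three theorems, none of which concerns minimal models. They are used only to pass between manifolds and helices.

Let $B=F(M)$. A \emph{toric chart} on a relatively open set $U\subset B$ is a diffeomorphism $g$ of $U$ onto a subset of $\R^2$ such that $g\circ F$ is the momentum map of an effective $2$-torus action on $F^{-1}(U)$. Two toric charts differ locally by an integral affine map. In a toric chart $\partial B$ is piecewise linear, and its corners are the elliptic-elliptic values. These corners are \emph{Delzant}, meaning that the two primitive inward normals form a basis of $\Z^2$. An \emph{edge} of $B$ is a closed arc of $\partial B$ between consecutive elliptic-elliptic values.

\begin{theorem}[{\VN~\cite[Theorems 3.4, 3.8 and Proposition 4.1]{VN}}]\label{thm_VN}
For a compact semitoric manifold the fibers of $F$ are connected, $\partial B$ is the set of elliptic singular values, and the focus-focus values are finitely many interior points of $B$. Let $\lambda_1<\dots<\lambda_c$ be their first coordinates, and put
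\[
 t(x,y)=\Big(x,\;y+\sum_{j=1}^c\max(x-\lambda_j,0)\Big).
\]
There is a homeomorphism $f(x,y)=(x,f_2(x,y))$, increasing in $y$, from $B$ onto a convex polygon $\Delta$ with rational slopes, with the following properties. The map $f$ is a toric chart away from the vertical rays going up from the focus-focus values, and $t\circ f$ is a toric chart away from the rays going down. The map $f$ is unique up to composition with maps $(x,y)\mapsto(x,y+nx+s)$, where $n\in\Z$ and $s\in\R$.
\end{theorem}

An edge of a polygon is \emph{upper} if its inward normal has negative height. Call a vertex \emph{fake} if it joins two upper edges whose primitive inward normals are $w$ on the left and $Tw$ on the right, for some $w$. We need the following special case of the existence theorem for semitoric systems.

\begin{theorem}[{Pelayo--\VN~\cite[Theorem 4.6]{PV2}}]\label{thm_PV}
Let $\Delta$ be a compact convex polygon with rational slopes and $c$ marked fake vertices, all other vertices being Delzant. Then $\Delta$ arises as in Theorem~\ref{thm_VN} from a compact semitoric manifold, with $\lambda_1,\dots,\lambda_c$ the first coordinates of the marked vertices.
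\end{theorem}

\begin{theorem}[{Karshon--Lerman~\cite[Theorem 1.3]{KL}}]\label{thm_KL}
Suppose that the momentum maps of two symplectic toric manifolds, not necessarily compact, identify their orbit spaces with the same contractible manifold with corners in $\R^2$. Then there is an equivariant symplectomorphism between them which preserves the momentum maps.
\end{theorem}

Take a toric chart $g$ on a neighborhood $U$ of an elliptic-elliptic value, and let $u,w$ be the normals at that corner. Suppose that a line with normal $u+w$ cuts off a triangle contained in $g(U)$. The preimage of the triangle is a ball, and the symplectic cut~\cite{Le} along the line replaces this ball by a sphere. The map $F$ descends to the resulting manifold, which is called a \emph{blowup} of $(M,\omega,F)$. A semitoric manifold is \emph{minimal} if it is not a blowup of another one. These operations are treated in detail in~\cite{LP1}.

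\section{The heights of a semitoric helix}\label{sec_heights}

If $y_i=0$, then (H1) reads $-y_{i-1}x_i=x_iy_{i+1}=1$. Thus
\begin{equation}\label{eqn_zero}
 y_i=0\quad\Longrightarrow\quad x_i=y_{i+1}=-y_{i-1}=\pm1 .
\end{equation}

\begin{lemma}\label{lem_signs}
A sequence satisfying {\rm(H1)} and {\rm(H2)} is a helix if and only if its heights, read cyclically, form one positive block and one negative block, with at most one zero at each of the two junctions between the blocks.
\end{lemma}

\begin{proof}
Each step from $v_i$ to $v_{i+1}$ turns counterclockwise through an angle in $(0,\pi)$. The map $T^c$ preserves heights and $\det(v,T^cv)=-c\,y(v)^2$, so it turns $v$ clockwise through an angle in $[0,\pi)$ without crossing the horizontal axis. Hence the steps from $v_0$ to $v_d$ turn through $2\pi n-\theta$, with $n\geq1$ and $0\leq\theta<\pi$, and the sequence crosses the horizontal axis $2n$ times per period. The first $d-1$ steps turn through less than $2\pi$ if $n=1$, and through more than $2\pi$ if $n\geq2$. So (H3) means $n=1$. No step can jump over an open half-plane, so $n=1$ is equivalent to the stated pattern.
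\end{proof}

Dividing (H1) by $y_iy_{i+1}$, when this is not zero, gives
\begin{equation}\label{eqn_slope}
 \frac{x_{i+1}}{y_{i+1}}-\frac{x_i}{y_i}=\frac{-1}{y_iy_{i+1}} .
\end{equation}

\begin{lemma}\label{lem_sum}
A helix with at most one zero height per period is determined by $c$ and its heights. If no height is zero, then
\begin{equation}\label{eqn_sum}
 c=\sum_{i=0}^{d-1}\frac{-1}{y_iy_{i+1}} .
\end{equation}
In this sum the two terms at the junctions lie in $(0,1]$, and all other terms are negative.
\end{lemma}

\begin{proof}
Number the vectors so that $y_1,\dots,y_{d-1}\neq0$. The bottom row of $[v_0,v_1]\in\sltz$ determines this matrix up to left multiplication by a power of $T$. The integers $a_i=(y_{i-1}+y_{i+1})/y_i$, $0<i<d$, then determine the rest of a period. To obtain~\eqref{eqn_sum}, sum~\eqref{eqn_slope} and use $x_d/y_d=x_0/y_0+c$. The signs of the terms are given by Lemma~\ref{lem_signs}.
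\end{proof}

\begin{lemma}\label{lem_monotone}
Let $r_0=0$, $r_1=1$, and $r_{i-1}+r_{i+1}=b_ir_i$ with $b_i\in\Z$ for $0<i<n$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $r_1,\dots,r_n$ are positive and no $b_i$ equals $1$;
\item[\rm(ii)] every $b_i$ is at least $2$;
\item[\rm(iii)] $r_0<r_1<\dots<r_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) holds, then $b_ir_i>0$, which gives (ii). If (ii) holds, then $r_{i+1}-r_i\geq r_i-r_{i-1}>0$ by induction, which gives (iii). If (iii) holds, then $b_ir_i>r_i>0$, which gives (i).
\end{proof}

\section{From semitoric manifolds to helices and back}\label{sec_geometry}

This section gives a condensed version of the correspondence set up in~\cite[Sections 4 and 5]{KPP}, with proofs. The constructions are theirs.

Let $(M,\omega,F)$ have $c\geq1$ focus-focus points, and let $f,t,\Delta$ be as in Theorem~\ref{thm_VN}. Going counterclockwise, list the primitive inward normals of the upper edges of $t(\Delta)$, and then those of the edges of $\Delta$ which are not upper. Call them $v_0,\dots,v_{d-1}$ and extend the list through (H2).

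The map $t\circ f$ is a toric chart along the upper boundary of $B$, and $f$ is a toric chart along the rest of $\partial B$. So there is one vector for each edge of $B$, and $d$ is the number of elliptic-elliptic points. The two charts agree near the left end of $B$. Near the right end $t$ is an affine map which acts on normals by $T^{-c}$, so the rightmost upper edge of $\Delta$ has normal $T^cv_0=v_d$. Therefore, in one of the two charts, the $i$th edge of $B$ and its neighbors have normals $v_{i-1},v_i,v_{i+1}$. The Delzant condition gives (H1), and Lemma~\ref{lem_signs} gives (H3). Another choice of $f$ changes all the vectors by one power of $T$. This defines \emph{the helix of} $(M,\omega,F)$.

The zero heights correspond to the vertical edges of $B$, that is, to the extreme values of $J$ which are attained at more than one point. A nonzero height is, up to sign, the weight with which the circle rotates the sphere over the corresponding edge.

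\begin{prop}\label{prop_geometry}
A compact semitoric manifold with $c\geq1$ is minimal if and only if its helix is minimal. Every helix is the helix of a compact semitoric manifold.
\end{prop}

\begin{proof}
In a blowup, the new edge and its neighbors have normals $u,u+w,w$ in a toric chart. This relation does not depend on the chart, so some $a_i$ equals $1$.

Conversely, suppose that $a_i=1$. Let $E$ be the corresponding edge and $g\in\{f,t\circ f\}$ the chart along it. We have $v_i=v_{i-1}+v_{i+1}$, and hence $\det(v_{i-1},v_{i+1})=1$. So $g$ maps a thin contractible neighborhood $U$ of $E$ onto a neighborhood of the new edge in a chopped Delzant corner. By Theorem~\ref{thm_KL}, $F^{-1}(U)$ is isomorphic to a neighborhood of the exceptional sphere in a toric blowup of $\C^2$. Undoing that blowup gives a compact symplectic manifold $(M',\omega')$ in which the sphere is replaced by a ball, and $g\circ F$ extends over the ball as a toric momentum map $\mu=(\mu_1,\mu_2)$.

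It remains to extend $H$. Near the segment $g(E)$ we have $g^{-1}(x,y)=(x,h(x,y))$ with $\partial_yh>0$. After shrinking the neighborhood, extend $\partial_yh$ to a positive smooth function on $\R^2$ and integrate vertically. This extends $h$ to $\R^2$ with $\partial_yh>0$. Put $F'=(\mu_1,h\circ\mu)$ near the ball and $F'=F$ elsewhere. Near the ball $F'$ differs from $\mu$ by a diffeomorphism, so its singularities there are non-degenerate and elliptic. Thus $(M',\omega',F')$ is semitoric and $(M,\omega,F)$ is its blowup.

Finally, take any helix, numbered so that the negative block begins at $v_0$, and consider the cyclic list
\[
 v_0,\ \dots,\ v_{d-1},\ v_d=T^cv_0,\ T^{c-1}v_0,\ \dots,\ Tv_0 .
\]
Consecutive determinants are positive, because $\det(Tv,v)=y(v)^2$. By Lemma~\ref{lem_signs} the list goes around the origin once. It is therefore the list of inward normals of a polygon $\Delta$ circumscribed about the unit circle. The $c$ vertices between $T^jv_0$ and $T^{j-1}v_0$, $1\leq j\leq c$, are fake, and the others are Delzant. So Theorem~\ref{thm_PV} provides a manifold. The edge with normal $T^jv_0$ lies to the right of exactly $j$ of these $c$ vertices, so $t$ turns its normal into $v_0$. The remaining upper edges are fixed by $t$. Hence the manifold has the given helix.
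\end{proof}

\section{Minimal models for helices}\label{sec_minimal}

We first check that the table in Theorem~\ref{thm_main} consists of minimal helices. In rows (1)--(6), condition (H1) and the listed values of $a_i$ follow by substitution, using $v_d=T^cv_0$ and $v_{-1}=T^{-c}v_{d-1}$, and (H3) follows from Lemma~\ref{lem_signs}. This holds for every $k$, and in rows (4)--(6) for every $c$. The excluded parameters are those for which some $a_i$ equals $1$, together with $k=0$ in rows (3) and (5), which would repeat other entries up to sign. Row (7) is covered by the next lemma.

\begin{lemma}\label{lem_seven}
The sequence $\HH(c,A)$ of Definition~\ref{def_descent} is a helix. It depends only on $(c,y_0,y_1)$, and it determines this triple. If $|y_0|\geq2$, then it is minimal and $d\geq6$.
\end{lemma}

\begin{proof}
Since $\HH(c,-A)=-\HH(c,A)$, we may assume $y_0>0$. By construction $\det(v_i,v_{i+1})=1$ for $-\ell\leq i<m$, and the heights are
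\[
 0=y_{-\ell}<\dots<y_0,\qquad y_1,\qquad -y_0=y_2<\dots<y_m=0 .
\]
As in~\eqref{eqn_zero}, it follows that $v_{-\ell}=v_m=(1,0)$, $y_{1-\ell}=1$ and $y_{m-1}=-1$. Since $T$ fixes $(1,0)$, the extended sequence satisfies (H1), and it is a helix by Lemma~\ref{lem_signs}. Replacing $A$ by $T^nA$ applies $T^n$ to every vector, so only the bottom row of $A$ matters. Conversely, $y_1$ is the only height of largest absolute value in a period, and $y_0$ precedes it.

Now let $y_0\geq2$. Then $\ell\geq2$ and $m\geq4$, so $d\geq6$. We have $a_1=0$. Any other $v_i$ with $-\ell<i<m$ has a neighbor $w$ with $0\leq y(w)/y_i<1$. Its other neighbor has height larger than $|y_i|$ in absolute value, and so cannot be $v_i-w$. Hence $a_i\neq1$. Finally, $v_{m+1}=T^cv_{1-\ell}$ gives $a_m=x_{m-1}+x_{1-\ell}+c$. By~\eqref{eqn_slope} the ratio $x_i/y_i$ strictly decreases along a block, so
\[
 x_{1-\ell}>\frac{x_0}{y_0}=\frac{x_2}{y_2}>-x_{m-1}.
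\]
Therefore $a_m>c\geq1$.
\end{proof}

\begin{prop}\label{prop_classify}
If $\HH$ is a minimal helix, then $\HH$ or $-\HH$ is in the table.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_sum}, a helix in rows (1)--(5) can be recognized from $c$ and its heights. Let $N=\max_i|y_i|$.

\smallskip
\emph{Case I: $N=1$.} If no height is zero, then~\eqref{eqn_sum} reads $c=2-(d-2)$. So either $d=c=2$ and the heights are $(1,-1)$, which is type (2), or $d=3$, $c=1$ and the heights are $(1,\pm1,-1)$, which is type (3).

If some height is zero, it is adjacent to both blocks. A block with more than one term would then give consecutive heights $0,\varepsilon,\varepsilon$ or $\varepsilon,\varepsilon,0$ with $\varepsilon=\pm1$, and hence $a_i=1$ in the middle. So the heights are $\pm(0,1,-1)$, which is type (4), or $(0,1,0,-1)$. In the latter case $v_0=(1,0)$ and $v_2=(-1,0)$ by~\eqref{eqn_zero}, and a power of $T$ makes $v_1=(0,1)$. This is type (6).

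\smallskip
\emph{Case II: $N\geq2$.} Number the vectors so that $|y_1|=N$. Consecutive heights are coprime by (H1), so $0<|y_0|<N$ and $0<|y_2|<N$. From $a_1y_1=y_0+y_2$ we get $|a_1|<2$, and minimality leaves $a_1=-1$ or $a_1=0$.

\smallskip
\emph{Case IIa: $a_1=-1$.} Then $y_0+y_2=-y_1$, so both $y_0$ and $y_2$ have the sign opposite to $y_1$. This accounts for both junctions, so no height is zero. The terms $i=0,1$ of~\eqref{eqn_sum} add up to $1/(y_0y_2)\leq1$, and any other term is negative. Since $c\geq1$, we get $c=1$, $d=2$ and $y_0=y_2=\pm1$. The heights are $\pm(1,-2)$, which is type (1).

\smallskip
\emph{Case IIb: $a_1=0$ and no height is zero.} Then $y_2=-y_0$, so the terms $i=0,1$ of~\eqref{eqn_sum} cancel. Among the other terms exactly one is positive, and it is at most $1$. Since $c\geq1$, we get $c=1$, $d=3$ and $y_2y_3=-1$. The heights are $\pm(1,k,-1)$ with $|k|=N$, which is type (3).

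\smallskip
\emph{Case IIc: $a_1=0$ and some height is zero.} Then $v_2=-v_0$, and after a change of sign $y_0>0>y_2$. One junction is next to $y_1$ and carries no zero. So the zero is at the other junction, and for some $m$ we have
\[
 y_2,\dots,y_{m-1}<0,\qquad y_m=0,\qquad y_{m+1},\dots,y_d>0 .
\]
In view of~\eqref{eqn_zero}, Lemma~\ref{lem_monotone} applies to $y_m,y_{m+1},\dots,y_d$ and to $-y_m,-y_{m-1},\dots,-y_2$. It gives $y_2<y_3<\dots<y_d$. These inequalities say that $v_2,\dots,v_m$ is the descent of $(v_1,-v_0)$ and, by periodicity of the heights, that $v_0,v_{-1},\dots,v_{m-d}$ is the descent of $(v_1,v_0)$. Hence the helix is $\HH(c,[v_0,v_1])$. If $y_0\geq2$, this is type (7). If $y_0=1$, the heights are $(0,1,k,-1)$ with $|k|=N$, which is type (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have shown that the minimal helices are, up to sign, exactly those in the table. Proposition~\ref{prop_geometry} turns this into the first assertion and (a). Part (c) follows from Lemma~\ref{lem_seven}, since row (7) is closed under change of sign.

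For (b), types (1) and (2) differ in $c$. Types (3), (4), (5), (6) have $0,1,1,2$ zero heights per period, respectively. Together with $d$, these numbers separate all seven types. They count focus-focus points, fixed surfaces of the circle action, and elliptic-elliptic points, so isomorphisms preserve them. Finally, $k$ is the sum of the heights over a period in rows (3) and (5), and in row (6) it is the value of $-a_i$ at the vector $(-1,0)$.
\end{proof}

\section{The seventh family and standard forms}\label{sec_words}

In~\cite{KPP} the seventh family is described by words in $T$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. That description follows from the identity
\begin{equation}\label{eqn_step}
 [u,v]\,ST^a=[v,\,av-u].
\end{equation}
Call a word $T^bST^{b_1}\cdots ST^{b_n}$, $n\geq0$, \emph{standard} if $b_1,\dots,b_{n-1}\geq2$.

Given any word of this shape, put $w_0=(1,0)$, $w_1=(b,1)$ and $w_{i+1}=b_iw_i-w_{i-1}$. By~\eqref{eqn_step} the value of the word is $[w_n,w_{n+1}]$. For $n\geq1$, Lemma~\ref{lem_monotone} shows that the word is standard exactly when the heights of $w_0,\dots,w_n$ strictly increase, that is, when $w_n,\dots,w_0$ is the descent of $(w_{n+1},w_n)$. Consequently every $A=[v_0,v_1]\in\sltz$ equals, up to sign, exactly one standard word $\overline{A}$. Indeed, if $y_0=0$, then $A=\pm T^b$ and $n$ must be $0$. Otherwise we choose the sign so that $y_0>0$ and read the word off the descent of $(v_1,v_0)$, which ends with two vectors $(b,1),(1,0)$. Define
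\[
 \mathcal{S}=\big\{A\in\sltz \;:\; \overline{A}=ST^{b_1}\cdots ST^{b_n}\text{ with } n\geq2 \text{ and } b_n\neq0,1\big\}.
\]

\begin{prop}\label{prop_words}
The map $(A,c)\mapsto\HH(c,A)$ is a bijection from $\mathcal{S}\times\Z_{>0}$ onto the helices of type {\rm(7)}. In the free group on $S$ and $T$, the integers $a_i$ of $\HH(c,A)$ satisfy
\begin{equation}\label{eqn_word}
 ST^{a_1}\cdots ST^{a_d}=S^2\,\overline{A^{-1}}\;T^c\,\overline{A}.
\end{equation}
They determine the helix from $A=[v_0,v_1]$ through $v_{i+1}=a_iv_i-v_{i-1}$.
\end{prop}

\begin{proof}
Both $\mathcal{S}$ and the standard forms are unchanged under $A\mapsto-A$, so let $y_0>0$. The condition $n\geq2$ means $y_0\geq2$. In that case $y_1=b_ny_0-y_{-1}$ with $0<y_{-1}<y_0$, so the condition $b_n\neq0,1$ means $|y_1|>y_0$. The condition $b=0$ selects one matrix among those with a given bottom row. The bijection now follows from Theorem~\ref{thm_main}(c).

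For $A\in\mathcal{S}$, the descent of $(v_1,v_0)$ and periodicity give
\[
 \overline{A}=ST^{a_{1-\ell}}\cdots ST^{a_0}=ST^{a_{m+1}}\cdots ST^{a_d}.
\]
Since $a_1=0$, the left side of~\eqref{eqn_word} is the word $S^2\,W\,T^c\,\overline{A}$, where
\[
 W=T^{a_2}ST^{a_3}\cdots ST^{a_{m-1}}ST^{a_m-c}.
\]
By~\eqref{eqn_step} the value of that left side is $A^{-1}[v_d,v_{d+1}]=A^{-1}T^cA$, so the value of $W$ is $\pm A^{-1}$. By Lemma~\ref{lem_monotone} we have $a_3,\dots,a_{m-1}\geq2$. Hence $W$ is standard, and $W=\overline{A^{-1}}$.
\end{proof}

\begin{remark}
Our $a_{i+1}$ is the $a_i$ of~\cite{KPP}. We have corrected two misprints in the statement of~\cite[Theorem 4.15]{KPP}. There $\mathcal{S}$ is defined with $n>5$, whereas the proof and the example use $n\geq2$, and the recurrence is printed with a plus sign.
\end{remark}

\section{Examples}\label{sec_examples}

Take $c=2$, $v_0=(-1,2)$ and $v_1=(-2,3)$, the data of~\cite[Section 9.1]{KPP}. The two descents are
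\[
 (-1,2),\ (0,1),\ (1,0)\qquad\text{and}\qquad(1,-2),\ (1,-1),\ (1,0).
\]
So one period of the helix is $(1,0),(0,1),(-1,2),(-2,3),(1,-2),(1,-1)$, and $(a_1,\dots,a_6)=(0,-1,2,3,2,2)$. This agrees with the word $S^2T^{-1}ST^2ST^3ST^2ST^2$ found there.

More generally, for $q\geq2$ the pair $(y_0,y_1)=(q,q+1)$ gives the heights $0,1,\dots,q,q+1,-q,-1$, and so a minimal helix of length $q+4$. Thus every length $d\geq6$ occurs, for every $c\geq1$.

\section{Proof of Theorem~\ref{thm_Jmax}}\label{sec_Jmax}

The hypothesis on $J$ says that no height of the helix is zero. By Lemma~\ref{lem_sum}, $c$ is a sum of two terms in $(0,1]$ and $d-2$ negative terms. Since $c\geq2$, we must have $c=d=2$ and $y_0y_1=-1$. So the helix is of type (2), and the manifold is minimal by Proposition~\ref{prop_geometry}.\qed

\end{document}
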